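\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bI}{\mathbf I}
\newcommand{\pf}{\noindent{\it Proof.}~}
\title{\large\bf Conformal limit of the local integrals of motion\\ of the deformed $W$-algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The local integrals of motion of the deformed $W$-algebras are multiple integrals with an elliptic kernel. They were introduced as deformations of the quantum KdV Hamiltonians, but their conformal limit $\hbar\to0$ has been known only for the lowest operators. We compute it in every degree. Up to an additive scalar, the $n$-th coefficient of the logarithm of their generating series is of order $\hbar^{2n}$. Its leading term is the conformal local integral of motion of spin $n$, multiplied by an explicit ratio of gamma functions. The result holds for the Virasoro and $W_N$ algebras with generic central charge, and also for $W$-superalgebras of type $A$.
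\end{abstract}

\section{Introduction}

The deformed $W$-algebra ${\cal W}_{q,t}(\mathfrak{sl}(N))$ \cite{SKAO,AKOS,FF1} has the $W_N$ algebra as its conformal limit $q,t\to1$. The latter carries the local integrals of motion of the quantum KdV hierarchy. These are commuting integrals of fields of weight $n+1$, one for each $n$ not divisible by $N$. Feigin and Frenkel \cite{FF2} proved that they exist. For $N=2$, Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} found them in the asymptotic expansion of a transfer matrix, and Zhao \cite{Z} recently gave an explicit algebraic construction.

Feigin, Kojima, Shiraishi and Watanabe \cite{FKSW,KS} found commuting operators $I_1,I_2,\ldots$ in the deformed algebra, given by integrals of products of the basic $W$-current against theta functions. Feigin, Jimbo and Mukhin \cite{FJM} obtained such integrals as the coefficients of a transfer matrix of the quantum toroidal $\mathfrak{gl}_1$ algebra. The construction was extended to superalgebras and to other types in \cite{FJMV}; see also \cite{JK}. The operators $I_n$ are not local. They are called local integrals of motion because they are expected to turn into the quantum KdV Hamiltonians in the conformal limit.

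To our knowledge this expectation has been confirmed only in the lowest degrees. In \cite{FJM} the first nontrivial coefficient is shown to give Litvinov's intermediate long wave Hamiltonian \cite{L}. The further passage from that hierarchy to quantum KdV is a singular limit \cite{L,KP}. The difficulty in general is that $I_n$ tends to a scalar, and the following terms of its expansion are products of lower integrals of motion.

In this paper we take the limit for all $n$, using the integrals in the form given in \cite{FJM,FJMV}. Define $C_n$ by
\begin{equation}
\log\Bigl(1+\sum_{n\ge1}\frac{t^n}{n!}I_n\Bigr)=\sum_{n\ge1}\frac{t^n}{n!}C_n. \label{cum}
\end{equation}
We prove that $C_n$ is local to all orders in $\hbar$, that all its non-scalar terms of order below $\hbar^{2n}$ cancel, and that the term of order $\hbar^{2n}$ is an explicit multiple of the conformal integral of spin $n$ (see (\ref{main})). The proof also constructs the conformal integrals, in the super case as well, and expresses their densities by convergent integrals (see (\ref{rho})).

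The logarithm (\ref{cum}) is treated in the manner of the Mayer expansion \cite{Ru}, which was applied to instanton integrals in \cite{NS}. Here the factors are operators whose products need different contours, and we compare them on cycles adapted to clusters of points. We also use Hatsuda's evaluation \cite{H} of a scalar integral by Macdonald polynomials, and a version of a lemma of Liu and Zhang \cite{LZ} on the Hopf equation.

Section 2 recalls the $W$-currents and their integrals of motion. Section 3 contains the main theorem and its proof. In Section 4 we discuss what remains open. Three auxiliary results are proved in the appendices.

\section{Preliminaries}

\subsection{Notation}

We write $(z_1,\ldots,z_k;p)_\infty=\prod_{j}\prod_{l\ge0}(1-p^lz_j)$ and $\Theta(z)=(z,p/z,p;p)_\infty$. The symbol $[t^n]$ extracts a Taylor coefficient, and $\zeta$ is the Riemann zeta function.

Let $\ep_1,\ep_2,\ep_3$ be nonzero complex numbers with sum zero. Let $\re s>0$ and $\hbar>0$. We fix $N\ge2$ and colors $c(1),\ldots,c(N)\in\{1,2,3\}$, and let $N_c$ be the number of indices of color $c$. Put
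\[
q_c=e^{-\hbar\ep_c},\quad p=e^{-\hbar s},\quad \beta_c=\frac{\ep_c}{s},\quad \theta_a=-\beta_{c(a)},\quad \sigma=\frac{\ep_1\ep_2\ep_3}{s}.
\]
The conformal limit is $\hbar\to0$ with $\ep_c$ and $s$ fixed. We call $s$ {\it critical} if $\sum_a\theta_a=1$, that is,
\begin{equation}
s=(N_2-N_1)\ep_1+(N_2-N_3)\ep_3. \label{crit}
\end{equation}
We first work in the region
\begin{equation}
\re\ep_1>0,\quad \re\ep_3>0,\quad \re s>0. \label{reg}
\end{equation}

\subsection{Free field realization}

For $1\le a,b\le N$ set
\[
K_{ab}(y)=-\prod_{c=1}^3(1-e^{-\ep_cy})\Bigl(\frac1{e^{sy}-1}+\chi_{a<b}+\frac{\delta_{ab}}{1-e^{-\ep_{c(a)}y}}\Bigr),
\]
where $\chi_{a<b}$ is $1$ if $a<b$ and $0$ otherwise. Then $K_{ab}(-y)=K_{ba}(y)$ and
\begin{equation}
y^{-2}K_{ab}(y)=\eta_{ab}-\frac{\sigma s}{2}\operatorname{sgn}(b-a)\,y+O(y^2),\qquad \eta_{ab}=\sigma\Bigl(\frac{\delta_{ab}}{\theta_a}-1\Bigr). \label{eta}
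\end{equation}
Let $\lambda_{a,m}$ $(m\in\mathbf Z)$ satisfy $[\lambda_{a,m},\lambda_{b,m'}]=\delta_{m+m',0}K_{ab}(\hbar m)/m$ for $m\neq0$, with $\lambda_{a,0}$ central. The basic $W$-current is
\[
T(z)=\sum_{a=1}^Nd_a\Lambda_a(z),\qquad \Lambda_a(z)=\,:\!\exp\Bigl(\sum_m\lambda_{a,m}z^{-m}\Bigr)\!:\,,\qquad d_a=\frac{\sinh(\hbar s\theta_a/2)}{\sinh(\hbar s/2)}.
\]
We have $\Lambda_a(z_1)\Lambda_b(z_2)=G_{ab}(z_2/z_1):\!\Lambda_a(z_1)\Lambda_b(z_2)\!:$, where
\begin{equation}
G_{ab}(z)=\exp\sum_{m>0}\frac{K_{ab}(\hbar m)}{m}z^m
=\prod_{c=1}^3\frac{(pq_c^{-1}z;p)_\infty}{(pq_cz;p)_\infty}\times
\begin{cases}
\prod_c\dfrac{1-q_c^{-1}z}{1-q_cz}&(a<b),\\[2mm]
\dfrac{(1-z)(1-q_{c(a)}^{-1}z)}{\prod_{c\ne c(a)}(1-q_cz)}&(a=b),\\[2mm]
1&(a>b).
\end{cases}\label{G}
\end{equation}

Let $s$ be critical and put $n_a(y)=e^{sy(\theta_1+\cdots+\theta_a)}-e^{sy(\theta_1+\cdots+\theta_{a-1})}$. A telescoping sum gives $\sum_an_a(y)K_{ab}(y)=0$. Thus $\sum_an_a(\hbar m)\lambda_{a,m}$ is central, and we set it equal to zero. If all colors are $2$, then $T(z)$ is proportional to the basic current of ${\cal W}_{q,t}(\mathfrak{sl}(N))$ with $q=q_1$, $t=q_3^{-1}$. Two colors give the deformed $W$-superalgebras of type $A$ \cite{DF,FJMV}.

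\subsection{Integrals of motion}

Put
\[
h(z)=p^{\beta_1\beta_3}\frac{\Theta(z)\Theta(q_2z)}{\Theta(q_1^{-1}z)\Theta(q_3^{-1}z)},\qquad
f(z)=\frac{(z,q_1q_3z;p)_\infty}{(q_1z,q_3z;p)_\infty},\qquad W_{ab}(z)=h(z)G_{ab}(z).
\]
Let $f_2=f$. For $c=1,3$ let $f_c$ be $f$ with $q_c$ replaced by $pq_c$. From (\ref{G}) we get
\begin{equation}
W_{ab}(z)=p^{\beta_1\beta_3}\times
\begin{cases}
f(z)f(p/z)&(a<b),\\
e_{c(a)}f_{c(a)}(z)f_{c(a)}(1/z)&(a=b),\\
f(pz)f(1/z)&(a>b),
\end{cases}\label{W}
\end{equation}
with $(e_1,e_2,e_3)=(q_3,1,q_1)$. Hence $W_{ab}(z)=W_{ba}(1/z)$ and $W_{ab}(1)=0$. In the region (\ref{reg}), $W_{ab}$ is regular on the unit circle. Define
\begin{align}
I_n&=\int\prod_{j<k}h(z_k/z_j)\,T(z_1)\cdots T(z_n)\prod_j\frac{dz_j}{2\pi iz_j}\nonumber\\
&=\sum_{\ba=(a_1,\ldots,a_n)}\int_{|z_j|=1}\prod_{j<k}W_{a_ja_k}(z_k/z_j):\!\prod_jd_{a_j}\Lambda_{a_j}(z_j)\!:\prod_j\frac{dz_j}{2\pi iz_j}. \label{In}
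\end{align}
Outside (\ref{reg}) we define $I_n$ by analytic continuation (Appendix C). Up to normalization these are the integrals of \cite[Section 3.3]{FJM} and \cite{FJMV}. The constant $p^{\beta_1\beta_3}$ in $h$ comes from normalizing the theta functions as in \cite{FKSW}, and it matters for (\ref{cum}).

The $I_n$ are known to commute \cite{FJM,FJMV}. We need only the following case, whose proof is recalled in Appendix A.

\begin{prop}\label{comm}
In the region (\ref{reg}) we have $[I_1,I_n]=0$ for all $n$.
\end{prop}

\subsection{Local functionals}

Let $V=\{P\in\mathbf C^N\mid\sum_a\theta_aP_a=0\}$ if $s$ is critical, and $V=\mathbf C^N$ otherwise. Let $J_a(x)=\sum_mJ_{a,m}e^{-imx}$ be the components of a $V$-valued free field with $[J_{a,m},J_{b,m'}]=m\eta_{ab}\delta_{m+m',0}$. This Heisenberg algebra is nondegenerate and does not depend on $\hbar$. Its Fock module with $J_{a,0}=P_a$ is denoted by ${\cal F}_P$. If $A$ preserves the grading, $\langle A\rangle$ denotes its eigenvalue on the highest weight vector of ${\cal F}_0$.

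We represent the deformed oscillators by
\begin{equation}
\lambda_{a,m}=\hbar\sum_bB_{ab}(\hbar m)J_{b,m},\qquad B(y)\,\eta\,B(-y)^T=y^{-2}K(y), \label{B}
\end{equation}
where $B(y)$ is holomorphic at $y=0$ and $B(0)$ is the identity on $V$. For noncritical $s$ take $B=(y^{-2}K\eta^{-1})^{1/2}$. For critical $s$ use this formula for the indices $a,b<N$, and determine $\lambda_{N,m}$ from $\sum_an_a(\hbar m)\lambda_{a,m}=0$. On the vectors of degree $d$ only the modes $|m|\le d$ enter $I_n$, so $I_n$ acts there for all small $\hbar$. Limits and asymptotic expansions of operators are taken on each of these finite-dimensional subspaces.

Give $\partial^jJ_a$ the weight $j+1$. The {\it symbol} of a differential polynomial $\rho$ is the part which contains no derivatives. The {\it local functional} $\oint\rho$ is the mean value over $0\le x\le2\pi$ of the field $\rho$, in which products are defined by removing the singular part $-\eta_{ab}/x^2$ of each contraction. Thus one passes to the normal ordered form of $\oint\rho$ by inserting all self-contractions $\eta_{ab}\Delta(x)$, where
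\begin{equation}
\Delta(x)=\frac1{x^2}-\frac1{4\sin^2(x/2)}=\sum_{k\ge0}\zeta(-1-k)\frac{(ix)^k}{k!}. \label{Delta}
\end{equation}

We use two standard facts. First, $\oint\rho$ vanishes on all ${\cal F}_P$ only when $\rho$ is a total derivative. Second, let $\rho,\rho'$ have weights $k,k'$ and polynomial degrees $d,d'$. By Wick's theorem $[\oint\rho,\oint\rho']=\oint\rho''$, where $\rho''$ has weight $k+k'-1$ and degree at most $d+d'-2$. Up to a fixed nonzero constant and a total derivative, its part of degree $d+d'-2$ is the Poisson bracket
\begin{equation}
\sum_{a,b}\eta_{ab}\frac{\delta\rho_d}{\delta J_a}\,\partial\frac{\delta\rho'_{d'}}{\delta J_b} \label{PB}
\end{equation}
of the parts of top degree. In particular $\rho''$ has symbol zero.

\section{Conformal limit}

\subsection{Main theorem}

In this subsection $s$ is critical, and we assume
\begin{equation}
N_2>\min(N_1,N_3),\qquad\text{and}\qquad N\ge3\ \text{ or }\ N=N_2=2. \label{ass}
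\end{equation}
The first condition says that (\ref{crit}) is compatible with (\ref{reg}). Unless $N_1=N_2=N_3$, it can be achieved by renaming the colors. Put
\begin{equation}
H=\begin{cases}
\displaystyle\oint\Bigl(\frac16\sum_a\theta_aJ_a^3-\frac{is}2\sum_{a<b}\theta_a\theta_bJ_a\partial J_b\Bigr)&(N\ge3),\\[3mm]
\displaystyle\frac1{24}\oint\bigl(J_1^4-(\ep_2^2+\ep_1\ep_3)(\partial J_1)^2\bigr)&(N=2),
\end{cases}\label{H}
\end{equation}
and
\[
R_n(P)=-[t^{n+1}]\prod_{a}(1-P_at)^{n\theta_a},\qquad
\gamma_n=\frac{\Gamma(n\beta_1)\Gamma(n\beta_3)}{\Gamma(1+n\beta_1+n\beta_3)},\qquad
\kappa_n=n!\,s^{n-1}\frac{\gamma_n}{\gamma_1^n}.
\]

\begin{thm}\label{thm}
Let $s$ be critical and assume (\ref{ass}).

{\rm(i)} For each $n\ge1$ there is a unique local functional $\bI_n$ of weight $n+1$ which has symbol $R_n$ and commutes with $H$. The $\bI_n$ commute with each other.

{\rm(ii)} Suppose that
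\begin{equation}
k\ep_1+l\ep_3+ms\neq0\quad\text{for all integers }k,l,m\ge0\text{ with }2\le k+l\le n. \label{nonres}
\end{equation}
Then on every ${\cal F}_P$ we have
\begin{equation}
\lim_{\hbar\to0}\hbar^{-2n}\bigl(C_n-\langle C_n\rangle\bigr)=\kappa_n\bigl(\bI_n-\langle\bI_n\rangle\bigr). \label{main}
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let all colors be $2$, and let $(\ep_1,\ep_2,\ep_3)=(r,-1,1-r)$ and $s=N$, with $r\in\mathbf C\setminus\mathbf Q$. Then (\ref{main}) holds for all $n$, with $\kappa_n\ne0$. If $N$ divides $n$, then $\bI_n=0$. Otherwise, for generic $r$, $\bI_n$ is a nonzero multiple of the Feigin--Frenkel integral of motion of spin $n$ of the $W_N$ algebra with central charge $(N-1)\bigl(1+\frac{N(N+1)}{r(1-r)}\bigr)$.
\end{cor}

\subsection{Locality of $C_n$}

In this subsection and the next, $s$ need not be critical. The parameters lie in (\ref{reg}), and all estimates are uniform on its compact subsets. We write $z=e^{i\hbar v}$ and put
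\[
h^0(v)=\frac{\sinh\frac{\pi v}s\,\sinh\frac{\pi(v+i\ep_2)}s}{\sinh\frac{\pi(v-i\ep_1)}s\,\sinh\frac{\pi(v-i\ep_3)}s},\qquad
D_{ab}(v)=\sum_{k\ge2}\hbar^k\zeta(1-k)\,[y^k]\bigl(K_{ab}(y)e^{iyv}\bigr).
\]
The second expression is a formal series in $\hbar$. Only even $k$ contribute, so $D_{ab}(v)=D_{ba}(-v)$.

\begin{lem}\label{kernel}
There is $M>0$ with the following property. For every $Y>M$ there are $L,A,\delta>0$ such that, for small $\hbar$, $|\im v|\le Y$ and $|\re v|\le\pi/\hbar$:

{\rm(a)} $h(z)=h^0(v)\bigl(1+O(e^{-\delta/\hbar})\bigr)$, and $h^0(v)=1+O(e^{-\delta|v|})$ for $|\re v|\ge L$.

{\rm(b)} $W_{ab}(z)$ and $G_{ab}(z)$ are regular and $O(\hbar^{-A})$ for $|\re v|\ge L$. The same holds for $W_{ab}$ if $v$ is real, and for $G_{ab}$ if $\im v\ge M$.

{\rm(c)} $G_{ab}(z)=G^0_{ab}(v)E_{ab}(v)$, where $G^0_{ab}$ is meromorphic and independent of $\hbar$. For $|\re v|\le\log^2\hbar$ the function $E_{ab}$ is regular and nonzero, and $\log E_{ab}\sim D_{ab}$ uniformly. The functions $W^0_{ab}=h^0G^0_{ab}$ and $G^0_{ab}$ are bounded on the sets named for $W_{ab}$ and $G_{ab}$ in {\rm(b)}.
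\end{lem}

\pf Part (a) is Jacobi's modular transformation. The Gaussian factors of the four theta functions combine to $p^{-\beta_1\beta_3}$. The remaining factors are those of $h^0$, and factors $1-O\bigl(e^{-4\pi^2l/(\hbar s)}e^{\pm2\pi v/s}\bigr)$ with $l\ge1$.

For (b), we have $|K_{ab}(y)|\le Cy^2e^{Cy}$ for $y>0$. Hence the series for $\log G_{ab}$ is bounded uniformly in $\hbar$ when $\im v\ge M$, if $M$ is large. The same is true of
\begin{equation}
\log f(z)=-\sum_{m>0}\frac{(1-q_1^m)(1-q_3^m)}{1-p^m}\frac{z^m}m. \label{logf}
\end{equation}
By (\ref{G}) and (\ref{W}), replacing $z$ by $p^lz$ in these functions changes them by finitely many factors $(1-e^{-\hbar(\alpha-iv)})^{\pm1}$, with $\alpha$ independent of $\hbar$. On the stated sets, the factors which occur in the denominators are at least a constant times $\hbar$ in absolute value. This proves (b).

For (c), let $\im v\ge M$ and put $G^0_{ab}(v)=\exp\int_0^\infty K_{ab}(y)e^{iyv}dy/y$. The Euler--Maclaurin formula for the function $K_{ab}(y)e^{iyv}/y$ gives $\log E_{ab}\sim D_{ab}$, with remainders $O(\hbar^k(1+|v|)^k)$.

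Next, $K_{ab}(y)(1-e^{-sy})$ is a finite sum $\sum_jm_je^{-\alpha_jy}$ with integers $m_j$ of sum zero. Put $w_j=\alpha_j-iv$. Then
\[
\frac{G^0_{ab}(v)}{G^0_{ab}(v+is)}=\prod_jw_j^{-m_j},\qquad
\frac{E_{ab}(v)}{E_{ab}(v+is)}=\prod_j\Bigl(\frac{1-e^{-\hbar w_j}}{\hbar w_j}\Bigr)^{-m_j}.
\]
Since
\begin{equation}
-\log\frac{1-e^{-u}}u=\sum_{k\ge1}\zeta(1-k)\frac{(-u)^k}{k!}, \label{bern}
\end{equation}
the logarithm of the second product is $D_{ab}(v)-D_{ab}(v+is)$. Finitely many shifts extend the assertions to $|\im v|\le Y$. They also show that $G^0_{ab}$ is bounded away from its poles in this strip. Finally, $W^0_{ab}$ has locally the same poles as $W_{ab}$. $\Box$

\medskip
Let
\[
Z_n=p^{\beta_1\beta_3n(n-1)/2}\int_{|z_j|=1}\prod_{j\ne k}f(z_k/z_j)\prod_j\frac{dz_j}{2\pi iz_j},
\]
and let $Z_n^c$ be obtained from the $Z_n$ as $C_n$ is from the $I_n$ in (\ref{cum}).

\begin{prop}\label{loc}
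There are differential polynomials $\rho_{n,k}$ of weight $k$, and a formal series $\nu=1+O(\hbar^2)$, such that
\begin{equation}
C_n\sim\hbar^{n-1}\nu^n\sum_{k\ge0}\hbar^k\oint\rho_{n,k}. \label{asy}
\end{equation}
The symbol of $\sum_k\hbar^k\rho_{n,k}$ is $S_n(e^{\hbar J_1},\ldots,e^{\hbar J_N})$. Here $S_n(U)$ is a homogeneous polynomial of degree $n$ whose coefficients are holomorphic in $(\ep_1,\ep_3,s)$ on the whole region (\ref{reg}). If $c(a)=2$, the coefficient of $U_a^n$ in $S_n$ is $\lim_{\hbar\to0}\hbar^{1-n}\theta_a^nZ_n^c$.
\end{prop}

\pf {\it Step 1: cycles.} By (\ref{cum}),
\[
C_n=\sum_\pi c_\pi\,I_{|\pi_1|}\cdots I_{|\pi_\ell|},\qquad c_\pi=\frac{(-1)^{\ell-1}}\ell,
\]
where $\pi=(\pi_1,\ldots,\pi_\ell)$ runs over the ordered partitions of the set $\{1,\ldots,n\}$. Write $j\prec k$ if the block of $j$ precedes that of $k$. Fix $\ba$ and put $z_j=e^{i\hbar v_j}$. The corresponding term of $I_{|\pi_1|}\cdots I_{|\pi_\ell|}$ is the integral of
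\begin{equation}
\prod_{j<k}W_{a_ja_k}(z_k/z_j)\prod_{j\prec k}h(z_k/z_j)^{-1}:\!\prod_jd_{a_j}\Lambda_{a_j}(z_j)\!:\prod_j\frac{\hbar\,dv_j}{2\pi} \label{form}
\end{equation}
over the torus $\im v_k=M\,\#\{j\mid j\prec k\}$. A pair in one block contributes a factor $W$, and a pair $j\prec k$ contributes a factor $G=W/h$.

Apply Lemma \ref{kernel} with $Y=(n+1)M$. Let $\xi_j=\re v_j$, and let $|\xi_j-\xi_k|$ denote the distance modulo $2\pi/\hbar$. Let $\chi$ be $1$ on $[0,L]$, $0$ on $[2L,\infty)$, and linear in between. Put $w_{jj}=1$ and
\[
w_{jk}(\xi)=\max_{j=j_0,j_1,\ldots,j_m=k}\ \min_l\ \chi(|\xi_{j_l}-\xi_{j_{l+1}}|),\qquad
y^\pi_k(\xi)=M\sum_{j\prec k}w_{jk}(\xi).
\]
These functions are piecewise linear, and their derivatives are bounded independently of $\hbar$.

If $|\xi_j-\xi_k|\le L$, then $w_{jk}=1$ and $w_{lj}=w_{lk}$ for all $l$. In this case $y_j^\pi=y_k^\pi$ when $j,k$ lie in one block, and $y_k^\pi-y_j^\pi\ge M$ when $j\prec k$. The original torus has the same two properties, and so does the linear homotopy between the two. By Lemma \ref{kernel}(b) this homotopy meets no pole. We may therefore integrate (\ref{form}) over the cycle
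\[
v_j=\xi_j+iy_j^\pi(\xi).
\]
This introduces the bounded Jacobian ${\cal J}_\pi=\det(1+i\,\partial y^\pi/\partial\xi)$.

{\it Step 2: cancellation.} Suppose the indices split into nonempty sets $X,X'$ with $|\xi_j-\xi_k|\ge d>2L$ for all $j\in X$, $k\in X'$. Then $w_{jk}=0$ for these pairs. Hence $y^\pi$ and ${\cal J}_\pi$ depend on $\pi$ only through its restrictions to $X$ and $X'$. The same is true of (\ref{form}), except for the factors $h^{-1}$ joining $X$ to $X'$, and these are $1+O(e^{-\delta d})$.

Fix restrictions with $k\ge1$ and $k'\ge1$ blocks. The number of $\pi$ with $\ell$ blocks and these restrictions is $[t^ku^{k'}](t+u+tu)^\ell$. So the sum of the $c_\pi$ over all such $\pi$ is
\[
[t^ku^{k'}]\log\bigl((1+t)(1+u)\bigr)=0 .
\]
It follows that the sum over $\pi$ of the integrands, weighted by $c_\pi$, is bounded by a power of $\hbar^{-1}$ times $e^{-\delta d}$.

A configuration of large diameter $R$ has a splitting with $d\ge R/n$. Therefore the configurations of diameter at least $\log^2\hbar$ contribute $O(\hbar^k)$ for every $k$.

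{\it Step 3: expansion.} In the remaining region put $\xi_j=x/\hbar+u_j$ with $u_1=0$. From now on write $v_j=u_j+iy_j^\pi(u)$. By (\ref{B}), $:\!\prod_j\Lambda_{a_j}(z_j)\!:\,=\,:\!e^\varphi\!:$ with
\[
\varphi=\hbar\sum_j\bigl(B(i\hbar\partial)J\bigr)_{a_j}(x+\hbar v_j).
\]
The coefficient of $\hbar^k$ in $e^\varphi$ is a differential polynomial in $J(x)$ of weight $k$, depending polynomially on $v$. By (\ref{B}) and (\ref{Delta}), the self-contraction of the $j$-th and $k$-th terms of $\varphi$ is $D_{a_ja_k}(v_k-v_j)$. Thus
\[
\oint e^\varphi=\exp\Bigl(\frac12\sum_{j,k}D_{a_ja_k}(v_k-v_j)\Bigr)\int_0^{2\pi}:\!e^\varphi\!:\frac{dx}{2\pi}.
\]
By Lemma \ref{kernel}(c), the terms with $j\neq k$ are supplied by the factors $E_{a_ja_k}$.

For the terms with $j=k$, note that $K_{aa}(y)$ is the sum of a function independent of $a$ and of $-\prod_{c\ne c(a)}(1-e^{-\ep_cy})$. By (\ref{bern}), $e^{D_{aa}(0)/2}$ is therefore $\sinh(\hbar\ep_{c(a)}/2)/(\hbar\ep_{c(a)}/2)$ times a series independent of $a$. Hence $d_ae^{-D_{aa}(0)/2}=\theta_a\nu$, with $\nu$ independent of $a$.

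We now replace each kernel by its expansion. The volume of the region and the remainder estimates cost only powers of $\log\hbar$. We obtain (\ref{asy}) with
\begin{equation}
\sum_k\hbar^k\rho_{n,k}=\sum_{\ba}\prod_j\theta_{a_j}\int_{\mathbf R^{n-1}}\sum_\pi c_\pi{\cal J}_\pi\frac{\prod_{j<k}W^0_{a_ja_k}(v_k-v_j)}{\prod_{j\prec k}h^0(v_k-v_j)}\,e^\varphi\prod_{j=2}^n\frac{du_j}{2\pi}. \label{rho}
\end{equation}
Here we have extended the integration to $\mathbf R^{n-1}$. This is allowed because Step 2 applies equally to each coefficient of $\hbar^k$ in the integrand of (\ref{rho}), which therefore decays exponentially.

For the symbol we replace $e^\varphi$ by $\prod_je^{\hbar J_{a_j}}$. This gives $S_n$. Its coefficients are holomorphic because $M$ and $L$ can be chosen locally constant. Finally, take $\ba=(a,\ldots,a)$ with $c(a)=2$, and repeat the three steps with the vertex operators replaced by $1$. By (\ref{W}) this gives the last assertion. $\Box$

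\subsection{Symbols}

\begin{lem}\label{epd}
Let $\alpha_1,\ldots,\alpha_N\notin\mathbf Z_{\ge0}$. A homogeneous polynomial $S(U)$ of degree $d\ge1$ satisfies
\begin{equation}
(U_a-U_b)\partial_a\partial_bS=\alpha_a\partial_bS-\alpha_b\partial_aS\qquad(a\neq b) \label{EPD}
\end{equation}
if and only if it is a multiple of $[t^d]\prod_a(1-U_at)^{\alpha_a}$.
\end{lem}

\pf Write $S=\sum_{|k|=d}g_k\prod_a\binom{\alpha_a}{k_a}(-U_a)^{k_a}$. Comparing the coefficients of $U^k$ with $|k|=d-1$ turns (\ref{EPD}) into $g_{k+e_a}=g_{k+e_b}$, where $e_a$ is the $a$-th unit vector. So all the $g_k$ are equal. $\Box$

\begin{lem}\label{one}
Put $\theta=\beta_1+\beta_3$. If $s>0$, $1<\beta_1<2$ and $\beta_3>0$, then
\[
\lim_{\hbar\to0}\hbar^{1-n}\theta^nZ_n^c=(-1)^{n-1}\kappa_n\binom{n\theta}{n}.
\]
\end{lem}
The proof is given in Appendix B.

\begin{prop}\label{symb}
Suppose $N_2\ge1$. In the region (\ref{reg}),
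\begin{equation}
S_n(U)=-\kappa_n\,[t^n]\prod_a(1-U_at)^{n\theta_a}. \label{Sn}
\end{equation}
If $s$ is critical and $P\in V$, then
\begin{equation}
S_n(e^{\hbar P})=\kappa_n\bigl((-1)^{n-1}+\hbar^{n+1}R_n(P)+O(\hbar^{n+2})\bigr). \label{Sexp}
\end{equation}
\end{prop}

\pf By continuity it is enough to prove (\ref{Sn}) for noncritical $s$ with all $n\theta_a\notin\mathbf Z$. We have $S_1=\sum_a\theta_aU_a$, and $[C_1,C_n]=0$ by Proposition \ref{comm}. Insert (\ref{asy}) and take the part of top polynomial degree at each order in $\hbar$. We find that the bracket (\ref{PB}) of $S_n(e^J)$ and $S_1(e^J)$ is a total derivative. This means that the form
\[
\sum_{a,b}\eta_{ab}\,U_a\partial_aS_n\,d(\theta_bU_b)=\sigma\sum_a\bigl(U_a\partial_aS_n-n\theta_aS_n\bigr)dU_a
\]
is closed, which is (\ref{EPD}) with $\alpha_a=n\theta_a$. By Lemma \ref{epd}, (\ref{Sn}) holds up to a constant.

To fix the constant, compare the coefficients of $U_a^n$ for an index $a$ of color $2$. By Proposition \ref{loc} and Lemma \ref{one} they agree on an open set of real parameters. By analyticity they agree throughout (\ref{reg}).

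Now let $s$ be critical and $U_a=e^{\hbar P_a}$. Since $\sum_a\theta_a=1$, the function
\[
\Psi(w)=(w-1)^n\prod_a\Bigl(\frac{w-U_a}{w-1}\Bigr)^{n\theta_a}
\]
is single valued outside a small disc around $w=1$. The coefficient $[t^n]$ in (\ref{Sn}) is the integral of $\Psi(w)\,dw/(2\pi iw)$ over a large circle. The pole $w=0$ contributes $(-1)^n\prod_aU_a^{n\theta_a}=(-1)^n$. On a circle around $w=1$, the substitution $w=1+\hbar u$ gives $-\hbar^{n+1}R_n(P)+O(\hbar^{n+2})$. $\Box$

\subsection{Proof of Theorem \ref{thm}}

From now on $s$ is critical and (\ref{ass}) holds. The next lemma does not require (\ref{reg}).

\begin{lem}\label{rigid}
Let $\rho$ be homogeneous of positive weight, with symbol zero. If $[H,\oint\rho]=0$, then $\oint\rho=0$.
\end{lem}

\pf Suppose not. After discarding total derivatives, let $\rho_0$ be the part of $\rho$ of top degree. All its monomials contain the same number $e\ge1$ of derivatives. By (\ref{PB}), $\int\rho_0\,dx$ is conserved by the system
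\[
\dot J_a=J_a\partial J_a-\sum_b\theta_bJ_b\partial J_b\quad(N\ge3),\qquad\qquad \dot J_1=J_1^2\partial J_1\quad(N=2).
\]

We claim that at a generic point $P\in V$ the characteristic speeds $\mu_j$ of this system are distinct, and that each has a nonzero derivative along its own eigenvector. For $N=2$ this is clear. For $N\ge3$ the speeds are the $N-1$ roots of $\sum_a\theta_a/(P_a-\mu)=0$, and the eigenvector is $w\in V$ with $w_a=1/(P_a-\mu)$. The root is simple if $\sum_a\theta_aw_a^2\neq0$. In that case its derivative along $w$ is $\sum_a\theta_aw_a^3/\sum_a\theta_aw_a^2$.

The quadratic form is nondegenerate on $V$. The cubic form is not identically zero on $V$, as one sees by keeping only three coordinates. So the bad vectors $w$ form a set of dimension at most $N-2$. Since $w$ determines $P$, and $\dim V=N-1$, the claim follows.

Write $J=P+\sum_j\phi_jw^{(j)}$ in the eigenbasis at such a point. Let $F$ be the nonzero part of $\int\rho_0\,dx$ of lowest degree $d$ in $\phi$. Since $e\ge1$, we have $d\ge2$. In Fourier variables $F$ is given by polynomials $F_{j_1\cdots j_d}(m_1,\ldots,m_d)$ on the hyperplane $\sum_lm_l=0$. Conservation in degree $d$ says that $(\sum_l\mu_{j_l}m_l)F_{j_1\cdots j_d}=0$. Hence $F=\sum_jF^{(j)}(\phi_j)$.

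Choose $j$ with $F^{(j)}\ne0$, and put $\phi_l=0$ for $l\neq j$ in the conservation law of degree $d+1$. The linearized flow acts on $\phi=\phi_j$ as a translation and contributes nothing. By the claim, what remains is $\int\psi\,\phi\,\partial\phi\,dx=0$, where $\psi=\delta F^{(j)}/\delta\phi\neq0$. Taking the variational derivative gives
\[
\sum_{l\ge1}\frac{\partial\psi}{\partial\phi^{(l)}}\bigl(\partial^l(\phi\phi')-\phi\phi^{(l+1)}\bigr)=0 .
\]
The bracket is a positive multiple of $\phi'\phi^{(l)}$ plus terms involving only derivatives of order less than $l$. Order monomials lexicographically, with higher derivatives more significant. The leading monomial of $\psi$ contains a derivative. Its product with $\phi'$ therefore occurs on the left side with a nonzero coefficient, a contradiction. $\Box$

\begin{lem}\label{first}
The operator $\oint\rho_{1,2}$ commutes with all local functionals, and $\oint\rho_{1,1}=0$. If $N\ge3$, then $\oint\rho_{1,3}=H$. If $N=2$, then $\oint\rho_{1,3}=0$ and $\oint\rho_{1,4}=H$.
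\end{lem}

\pf By (\ref{rho}), $\sum_k\hbar^k\rho_{1,k}=\sum_a\theta_a\exp\bigl(\hbar(B(i\hbar\partial)J)_a\bigr)$. We compute modulo total derivatives. We have $\rho_{1,1}=0$ and $\rho_{1,2}=\frac12\sum_a\theta_aJ_a^2$. On ${\cal F}_P$ the integral of the latter is $\sigma$ times the degree operator plus a scalar.

Let $B=1+yB_1+\cdots$ and $\hat\theta=\operatorname{diag}(\theta_a)$. Since $\eta\hat\theta=\sigma$ on $V$, the quadratic part of $\rho_{1,3}$ is
\[
iJ^T\hat\theta B_1\partial J\equiv\frac i{2\sigma}J^T\hat\theta\,(B_1\eta-\eta B_1^T)\,\hat\theta\,\partial J .
\]
By (\ref{eta}) and (\ref{B}) this is the quadratic part of (\ref{H}). For $N=2$ we have $J_2=-J_1$, so $\rho_{1,3}\equiv0$. Moreover
\[
K_{11}=K_{22}=-\frac{2\sinh(\ep_1y/2)\sinh(\ep_3y/2)}{\cosh(\ep_2y/2)}=\eta_{11}y^2\Bigl(1-\frac{\ep_2^2+\ep_1\ep_3}{12}y^2+\cdots\Bigr),
\]
which gives $\rho_{1,4}$. $\Box$

\medskip
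Let $\Omega_n$ be the set of $(\ep_1,\ep_3)$ satisfying $\ep_1\ep_2\ep_3\ne0$, $\re s>0$ and (\ref{nonres}), with $s$ given by (\ref{crit}). Let $\Omega^+$ be the set defined by (\ref{reg}). It is nonempty by (\ref{ass}), and $\Omega^+\subset\Omega_n$. The set $\Omega_n$ is connected, being a half-space minus a locally finite union of complex hyperplanes. The function $\kappa_n$ is holomorphic on $\Omega_n$ and has no zeros in $\Omega^+$. We use $J_1,\ldots,J_{N-1}$ as independent fields, so that matrix elements are functions of $(\ep_1,\ep_3)$.

\begin{lem}\label{cont}
Let $\Omega'$ be a relatively compact domain in $\Omega_n$ which meets $\Omega^+$. For small $\hbar$, each matrix element of $I_n$ continues holomorphically to $\Omega'$. It is $O(\hbar^{-A})$ uniformly there, for some $A$.
\end{lem}
The proof is given in Appendix C.

\medskip
\noindent{\it Proof of Theorem \ref{thm}.}~
First let the parameters lie in $\Omega^+$. Suppose that $k\ge1$ and that $\oint\rho_{n,j}=0$ for $1\le j<k$. By (\ref{asy}) and Lemma \ref{first}, the lowest order of the relation $[C_1,C_n]=0$ reads $[H,\oint\rho_{n,k}]=0$. If $k\le n$, the symbol of $\rho_{n,k}$ vanishes by (\ref{Sexp}), so $\oint\rho_{n,k}=0$ by Lemma \ref{rigid}.

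By induction $\oint\rho_{n,k}=0$ for $1\le k\le n$. Then $\bI_n=\kappa_n^{-1}\oint\rho_{n,n+1}$ commutes with $H$ and has symbol $R_n$. We have obtained
\begin{equation}
C_n\sim\kappa_n\hbar^{n-1}\nu^n\bigl((-1)^{n-1}+\hbar^{n+1}\bI_n+\cdots\bigr), \label{full}
\end{equation}
locally uniformly in $\Omega^+$. This proves (\ref{main}) in $\Omega^+$.

The conditions on $\bI_n$ in (i) are linear equations for finitely many coefficients, and they depend rationally on $(\ep_1,\ep_3)$. By Lemma \ref{rigid} the homogeneous system has only the zero solution at every parameter value under consideration. The system is solvable on the open set $\Omega^+$. By Cramer's rule it is then solvable at all these values, and the solution is unique and holomorphic. The commutator $[\bI_m,\bI_n]$ commutes with $H$ and has symbol zero, so it vanishes. This proves (i).

Finally take any point of $\Omega_n$, and a domain $\Omega'$ as in Lemma \ref{cont} containing it. Let $g(\hbar)$ be a matrix element of
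\[
\hbar^{-2n}(C_n-\langle C_n\rangle)-\kappa_n(\bI_n-\langle\bI_n\rangle).
\]
It is holomorphic and $O(\hbar^{-A})$ on $\Omega'$, for some $A$. By (\ref{full}), on a closed ball in $\Omega'\cap\Omega^+$ it has a uniform asymptotic expansion in positive powers of $\hbar$. Put $({\cal S}g)(\hbar)=g(\hbar/2)$ and
\[
g_K=\prod_{k=1}^K({\cal S}-2^{-k})\,g .
\]
Then $g_K=O(\hbar^{K+1})$ on the ball and $g_K=O(\hbar^{-A})$ on $\Omega'$. By the two-constants theorem, at the chosen point $g_K=O(\hbar^{\omega(K+1)-(1-\omega)A})$, where $\omega>0$ is independent of $K$. So $g_K=O(\hbar^{1/2})$ there for large $K$.

If $k\ge1$ and $\tilde g$ is locally bounded, then $({\cal S}-2^{-k})\tilde g=O(\hbar^{1/2})$ implies $\tilde g=O(\hbar^{1/2})$ by iteration, because $2^{1/2-k}<1$. Applying this $K$ times gives $g=O(\hbar^{1/2})$. This proves (ii). $\Box$

\subsection{The case $\mathfrak{sl}(N)$}

\noindent{\it Proof of Corollary \ref{cor}.}~
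Here $\theta_a=\beta_1+\beta_3=1/N$. For $r\notin\mathbf Q$, condition (\ref{nonres}) holds for all $n$ and $\kappa_n\neq0$. If $N$ divides $n$, then $\prod_a(1-P_at)^{n/N}$ has degree $n$ in $t$. Hence $R_n=0$ and $\bI_n=0$.

The $W_N$ algebra of the stated central charge is generated by the coefficients $W_2,\ldots,W_N$ of the Miura operator $(i\ep_2\partial-J_1)\cdots(i\ep_2\partial-J_N)$. By \cite{FF2}, for generic $r$ it contains a nonzero local integral of motion $\bI_n^{FF}$ of weight $n+1$ for each $n$ not divisible by $N$, and these commute with each other.

For $N\ge3$ the fields of weight $3$ are spanned by $W_3$ and $\partial W_2$. Modulo total derivatives,
\[
W_3\equiv-\tfrac13\sum_aJ_a^3-i\ep_2\sum_{a<b}J_a\partial J_b .
\]
So $\bI_2^{FF}$ is proportional to $H$. For $N=2$ the fields of weight $4$ are spanned by $\partial^2W_2$ and the normally ordered square of $W_2=-J_1^2+i\ep_2\partial J_1$. This square is $J_1^4+(2\eta_{11}-\ep_2^2)(\partial J_1)^2$ modulo total derivatives, and $2\eta_{11}=-\ep_1\ep_3$. So $\bI_3^{FF}$ is proportional to $H$. In both cases every $\bI_n^{FF}$ commutes with $H$.

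By Lemma \ref{rigid} it remains to show that the symbol $S$ of $\bI_n^{FF}$ is a multiple of $R_n$. For $N=2$ and odd $n$ this is clear, since $\dim V=1$ and $R_n\ne0$. For $N\ge3$, extend $S$ to $\mathbf C^N$ so that $\sum_a\partial_aS=0$. By (\ref{PB}) the form $\sum_aP_a\partial_aS\,dP_a$ is closed on $V$. At points of $V$ its differential is therefore $\vartheta\wedge\xi$, where $\vartheta=\sum_a\theta_adP_a$ and $\xi$ is a one-form.

Contracting with $\sum_a\partial_a$ and using Euler's relation gives $\xi\equiv-n\,dS$ modulo $\vartheta$. Hence $S$ satisfies (\ref{EPD}) with $\alpha_a=n/N$ on $V$, and then everywhere by translation invariance. Lemma \ref{epd} finishes the proof. $\Box$

\section{Conclusion and Discussion}

We have shown that the logarithm of the generating series of the elliptic integrals of motion produces, in the conformal limit, the local integrals of motion of all spins. Since (\ref{main}) is a limit of finite matrices, the eigenvalues converge as well. The polynomial (\ref{Sn}) is, up to a constant, the value on constant fields of the Hamiltonian $\operatorname{Res}L^{n/N}$ of Frenkel's classical $q$-KdV hierarchy \cite{Fr} when all colors are $2$.

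Some cases are not covered. We have excluded the resonant parameters (\ref{nonres}), where the contour can be pinched. For ${\cal W}_{q,t}(\mathfrak{sl}(N))$ this excludes only rational values of $r$. The two kernels in the original paper \cite{FKSW} differ from that of \cite{FJM} by a permutation of $q_1,q_2,q_3$. In our notation they correspond to $N=N_1=2$ and $N=N_3=2$. For them the critical value of $s$ is always resonant, and Theorem \ref{thm} does not apply as it stands.

We have not treated the non-local integrals of motion, nor the algebras of types $B$, $C$, $D$ of \cite{FJMV,JK}. The proof of Proposition \ref{loc} uses mainly the decay of $h-1$, so it may be useful for those types too.

\appendix

\section{Commutativity}

We prove Proposition \ref{comm} by the residue method of \cite{FKSW}. By analyticity we may assume that $|p|$ is small compared with $|q_1|$ and $|q_3|$. Let $\Phi(z_0,\ldots,z_n)$ be the integrand of $I_{n+1}$ in (\ref{In}), summed over $\ba$. It is symmetric. Put $A_k^\pm=\prod_{j\ne k}h\bigl((z_j/z_k)^{\pm1}\bigr)^{-1}$. Then $I_1I_n$ is the integral of $\Phi A_0^+$ with $|z_0|\gg1$, and $I_nI_1$ is that of $\Phi A_0^-$ with $|z_0|\ll1$. The other variables are on the unit circle.

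Move $z_0$ to the unit circle. We have $h(pz)=h(z)$ and $h(z/q_2)=h(1/z)$. The residues of the elliptic function $w\mapsto\prod_jh(z_j/w)^{-1}$ sum to zero, and this gives $\sum_kA_k^+=\sum_kA_k^-$. By symmetry the two integrals over the unit torus are equal.

By (\ref{G}), the only pole of $G_{ab}(z)$ in $|z|\le1$ is $z=q_2^{-1}$. It occurs only if $a<b$, or if $a=b$ and $c(a)\neq2$. In both products the residues crossed add up to the same constant times the integral of
\[
\Phi(q_2w,w,z_2,\ldots,z_n)\prod_{j\ge2}h\bigl(z_j/(q_2w)\bigr)^{-1}.
\]
The contour is $|w|=1$ for $I_1I_n$ and $|w|=|q_2|^{-1}$ for $I_nI_1$. The terms present have $a_0<a_1$, or $a_0=a_1$ of color $1$ or $3$. It suffices to check that $G_{a_0a_j}(z/q_2)W_{a_1a_j}(z)$ is regular for $1\le|z|\le|q_2|$.

The pole of $G$ at $z=1$ is cancelled by the zero of $W$. The poles of $W$ at $q_1^{-1}$ and $q_3^{-1}$ occur only if $a_1\le a_j$. If $a_0<a_j$, then $G_{a_0a_j}(z/q_2)$ contains the factor $(1-q_1z)(1-q_3z)$. Otherwise $a_0=a_1=a_j$, say of color $1$. Then $W$ has only the pole $q_3^{-1}$, and $G$ contains the factor $1-q_3z$. Color $3$ is symmetric. $\Box$

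\section{The one-component integral}

We prove Lemma \ref{one}. Put $\tau=\hbar s$, so that $p=e^{-\tau}$. Following \cite{H}, we use Macdonald polynomials with $(q,t)=(p,q_1)$. The Cauchy identity \cite[VI (4.13)]{M} reads
\[
\prod_{j,k}\frac{(q_1q_3z_k/z_j;p)_\infty}{(q_3z_k/z_j;p)_\infty}=\sum_\lambda q_3^{|\lambda|}P_\lambda(z)Q_\lambda(z^{-1}).
\]
The norm formula \cite[VI.9]{M} reads
\[
\frac1{n!}\int P_\lambda(z)Q_\lambda(z^{-1})\prod_{j\ne k}\frac{(z_k/z_j;p)_\infty}{(q_1z_k/z_j;p)_\infty}\prod_j\frac{dz_j}{2\pi iz_j}
=\prod_{j=1}^n\frac{(q_1,p^{y_j+1};p)_\infty}{(p,p^{y_j+\beta_1};p)_\infty},
\]
where $y_j=\lambda_j+\beta_1(n-j)$. Together they give
\[
\frac{Z_n}{n!}=\mu^n\sum_{\lambda_1\ge\cdots\ge\lambda_n\ge0}\prod_j\phi(y_j),\qquad
\phi(y)=p^{\beta_3y}\frac{(p^{y+1};p)_\infty}{(p^{y+\beta_1};p)_\infty},\qquad
\mu=\frac{(q_1,q_3;p)_\infty}{(p,q_1q_3;p)_\infty}.
\]
By the convergence of the $q$-gamma function, $\theta\mu/\tau\to1/\gamma_1$.

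Let $F(y)=\sum_nt^n\sum_\lambda\prod_j\phi(y+y_j)$ for $y\ge0$. Separating the terms with $\lambda_n=0$, we get
\[
F(y)=F(y+1)+t\,\phi(y)F(y+\beta_1).
\]
Put $X=p^y$, and write $\phi=X^{\beta_3}\Phi(X)$ and
\[
\ell=\log F(y)-\log F(y+1)=\sum_{n\ge1}t^nX^{n\beta_3}\ell_n(X).
\]
Here $\Phi$ and the $\ell_n$ are power series in $X$. Let ${\cal M}$ multiply $X^w$ by $(1-p^{\beta_1w})/(1-p^w)$. The recursion becomes
\begin{equation}
1=e^{-\ell}+tX^{\beta_3}\Phi(X)\,e^{-{\cal M}\ell}, \label{excl}
\end{equation}
which determines the $\ell_n$ successively.

We work in the Banach algebra of power series with absolutely summable coefficients. By the $q$-binomial theorem, $[X^k]\Phi=p^{\beta_1k}(p^{1-\beta_1};p)_k/(p;p)_k$. For $k\ge1$ these coefficients are negative, and the sum of their absolute values is $1-\Phi(1)<1$. They tend to the coefficients of $(1-X)^{\beta_1-1}$, for which that sum is $1$. Hence $\Phi\to(1-X)^{\beta_1-1}$ in norm.

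The multipliers of ${\cal M}$ lie in $[1,\beta_1]$ and tend to $\beta_1$. By (\ref{excl}) and induction, each $\ell_n$ converges in norm. The limit of $\ell$ solves
\[
1=e^{-\ell}+tX^{\beta_3}(1-X)^{\beta_1-1}e^{-\beta_1\ell},
\]
the familiar equation of exclusion statistics \cite{Wu}. Lagrange inversion gives
\[
\ell_n^0(X):=\lim\ell_n(X)=\frac{(-1)^{n-1}\Gamma(n\beta_1)}{n!\,\Gamma(n\beta_1-n+1)}(1-X)^{n(\beta_1-1)}.
\]
Since $\tau/(1-p^w)\le\tau+1/w$, dominated convergence yields
\[
\tau\,[t^n]\log F(0)=\sum_{k\ge0}\frac{\tau\,[X^k]\ell_n}{1-p^{n\beta_3+k}}\ \longrightarrow\ \int_0^1X^{n\beta_3-1}\ell^0_n(X)\,dX=(-1)^{n-1}\gamma_n\binom{n\theta}n .
\]
As $Z_n^c=n!\,\mu^n[t^n]\log F(0)$, the lemma follows. $\Box$

\section{Analytic continuation}

We prove Lemma \ref{cont}. Let $E$ be an upper bound for the $|\ep_c|$ on $\Omega'$. For an integer $l_0$ write
\[
W_{ab}(z)=\widetilde W_{ab}(z)\Big/\prod_{c=1,3}\ \prod_{0\le l<l_0}(1-q_cp^lz)(1-q_cp^l/z).
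\]
Take $l_0$ large. By (\ref{W}) and (\ref{logf}), $\widetilde W_{ab}$ is then holomorphic and uniformly bounded for parameters in $\Omega'$ and $\bigl|\log|z|\bigr|\le2(nE+1)\hbar$. A matrix element of the integrand of $I_n$ thus has the form
\[
\frac{\sum_{\mu\in\mathbf Z^n}F_\mu z^\mu}{\prod_e(1-c_ez_{e^+}/z_{e^-})},\qquad |F_\mu|\le Ce^{-(nE+1)\hbar|\mu|},\quad|\mu|=\sum_j|\mu_j|.
\]
Here $e$ runs over the edges of a finite directed multigraph on $n$ vertices, with head $e^+$ and tail $e^-$. The weights $c_e=q_cp^l$ satisfy $|c_e|\le e^{E\hbar}$.

On $\Omega^+$ all $|c_e|<1$, and the integral equals $\sum_\mu F_\mu Q_\mu$. Here $Q_\mu=\sum_{\mathbf m}c^{\mathbf m}$, summed over the nonnegative integer flows $\mathbf m=(m_e)$ with $\sum_em_e(e^+-e^-)=-\mu$, where vertices are regarded as unit vectors.

Let $M_0$ be the number of simple directed cycles $\gamma$, and put $\Pi=\prod_\gamma(1-c^\gamma)$. The coefficient of $c^{\mathbf m}$ in $\Pi Q_\mu$ is the sum of $(-1)^{|X|}$ over the sets $X$ of cycles with $\mathbf m-\sum_{\gamma\in X}\gamma\ge0$. Suppose some cycle has $m_e\ge M_0$ on all its edges. Adding or removing this cycle from $X$ does not affect the condition, so the coefficient is zero.

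For the remaining flows, the edges with $m_e\ge M_0$ form an acyclic graph. The part of $\mathbf m$ on these edges is a sum of at most $|\mu|+C$ paths, each with fewer than $n$ edges. Hence $\sum_em_e\le n|\mu|+C$, with a new constant $C$. So $\Pi Q_\mu$ is a polynomial in the $c_e$, and
\[
|\Pi Q_\mu|\le C(1+|\mu|)^Ce^{nE\hbar|\mu|}.
\]
The series $\sum_\mu F_\mu\Pi Q_\mu$ therefore converges uniformly on $\Omega'$ and is bounded by a power of $\hbar^{-1}$.

Each factor of $\Pi$ is $1-e^{-\hbar(k\ep_1+l\ep_3+ms)}$ with $2\le k+l\le n$ and $m\ge0$. By (\ref{nonres}), for small $\hbar$ its absolute value on $\Omega'$ is at least a constant times $\hbar$. Dividing by $\Pi$ gives the continuation and the bound. $\Box$

\end{document}
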